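\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\tf}{\textsc{f}}
\newcommand{\shift}{h_c(\beta)-h_c^{ann}(\beta)}

\begin{document}
\title[Disorder relevance from a one-step recursion]{Disorder relevance for pinning models\\ from a one-step recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the disordered pinning model with inter-arrival law $K(n)=L(n)n^{-1-\alpha}$. Derrida, Giacomin, Lacoin and Toninelli proved that the quenched critical point is strictly larger than the annealed one, with quantitative bounds, when $\alpha>1$, when $1/2<\alpha<1$, and when $\alpha=1/2$ and $L(\cdot)$ vanishes fast enough. We deduce all three bounds from one explicit criterion, whose proof takes less than a page.

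The proof follows a weighted sum of partition functions as monomers are added one at a time. Concavity and subadditivity of $x\mapsto x^\gamma$ give two linear inequalities between the same two quantities, and together they force delocalization. No change of measure, coarse graining or renewal theorem is needed. A short additional argument shows that the critical points differ throughout the marginally relevant regime.
\end{abstract}

\maketitle

\section{Introduction}

In a pinning model a directed polymer collects a random reward, of mean $h$ and variance $\beta^2$, whenever it meets a defect line. Before the interaction is switched on, the contacts form a renewal process whose inter-arrival law decays like $n^{-1-\alpha}$. The polymer is localized at the line when $h$ exceeds a critical value $h_c(\beta)$. This value is at least the critical point $h_c^{ann}(\beta)$ of the annealed model, which is explicit. The Harris criterion \cite{Harris} suggests that for weak disorder the two coincide if $\alpha<1/2$ and differ if $\alpha>1/2$. A shift was also predicted in \cite{DHV} for two-dimensional wetting, where $\alpha=1/2$. See \cite{GB,GSF} for background.

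These predictions have all been proved. We recall the results and the methods behind them.
\begin{enumerate}
\item In the {\sl irrelevant regime} the critical points coincide for small $\beta$ \cite{A,Tcmp,Lmart}. This regime consists of $\alpha<1/2$, and of $\alpha=1/2$ when $\sum_n 1/(nL(n)^2)<\infty$, with $L(\cdot)$ the slowly varying correction to the power law.

\item In the {\sl relevant regime} the shift was established by Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT}, who also treated part of the case $\alpha=1/2$. They reduce the problem to fractional moments of finite systems, estimate these by tilting the disorder, and control the tilted systems through renewal theory. Alexander and Zygouras \cite{AZ} gave another proof for Gaussian disorder, by coarse graining and partial annealing. It yields the exact order of the shift and covers $\alpha=1$. Sharp asymptotics for $1/2<\alpha<1$ are in \cite{CTT}.

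\item The {\sl marginal case} was settled by Giacomin, Lacoin and Toninelli \cite{GLT10,GLT11} and by Berger and Lacoin \cite{BL}. These works combine fractional moments with coarse graining and multilinear changes of measure.
\end{enumerate}

Here we prove the three theorems of \cite{DGLT}, in slightly stronger form, without cutting the system into blocks and without modifying the law of the disorder. The disordered model is analyzed only once, in Proposition~\ref{th:crit}. Each theorem then follows by estimating one deterministic series. The only outside result used for this is Potter's bound for slowly varying functions.

Several ingredients are borrowed. Fractional moments and the inequality $(\sum x_i)^\gamma\le\sum x_i^\gamma$ were applied to pinning models in \cite{Taap,DGLT}. From \cite{DGLT} we also take the idea of comparing with a slightly localized annealed model, and the choice $\gamma=1-1/\log k$ for $\alpha=1/2$. Bounding the one-step decrease of a fractional moment by an overlap is a classical device for linear particle systems and directed polymers in the bulk; see \cite[Ch.~IX]{Lig}, \cite{CH02,Y08} and especially Comets, Shiga and Yoshida \cite{CSY}. For pinning models, a martingale was used in \cite{Lmart} to prove irrelevance. In the bulk the overlap is bounded below because the walk has few sites at its disposal. In our setting the overlap is the square of a contact probability, which can be arbitrarily small. What is new, as far as we know, is that subadditivity bounds it below {\sl on average over time}, and that with the weight \eqref{eq:g} this suffices to shift the critical point.

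\section{Model and main results}

Let $\tau=\{\tau_0=0,\tau_1,\ldots\}$ be a renewal process with law $\bP$ and
\begin{equation}\label{eq:K}
K(n):=\bP(\tau_1=n)=\frac{L(n)}{n^{1+\alpha}},\qquad n\in\N=\{1,2,\ldots\},
\end{equation}
where $\alpha>0$, $L(\cdot)$ is positive and slowly varying, and $\sum_nK(n)=1$. Let $\omega_1,\omega_2,\ldots$ be IID with law $\bbP$, mean zero and variance one, and assume that $M(\beta):=\bbE[e^{\beta\omega_1}]$ is finite for every real $\beta$. For $\beta>0$ and $h\in\mathbb R$ the partition function is
\[
Z_n:=\bE\Big[e^{\sum_{i=1}^n(\beta\omega_i+h)\ind_{\{i\in\tau\}}}\ind_{\{n\in\tau\}}\Big].
\]
Equivalently, $Z_0=1$ and
\begin{equation}\label{eq:Z}
Z_n=e^{\beta\omega_n+h}\sum_{m=0}^{n-1}Z_mK(n-m),\qquad n\ge1 .
\end{equation}
The free energy $\tf(\beta,h):=\lim_n n^{-1}\log Z_n$ exists almost surely, and is deterministic and non-negative \cite[Ch.~4]{GB}. The quenched and annealed critical points are
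\[
h_c(\beta):=\sup\{h:\tf(\beta,h)=0\},\qquad h_c^{ann}(\beta)=-\log M(\beta).
\]
We write $\bar\beta:=\min(\beta,1)$. The next three statements contain the three main theorems of \cite{DGLT}. In each of them the shift is positive for all $\beta>0$.

\begin{theorem}\label{th:1}
If $\alpha>1$, there is $a>0$ such that for all $\beta>0$
\[
\shift\ge a\bar\beta^2 .
\]
\end{theorem}

\begin{theorem}\label{th:2}
If $1/2<\alpha\le1$, then for each $\varepsilon>0$ there is $a(\varepsilon)>0$ such that for all $\beta>0$
\[
\shift\ge a(\varepsilon)\,\bar\beta^{\frac{2\alpha}{2\alpha-1}+\varepsilon}.
\]
\end{theorem}

\begin{theorem}\label{th:3}
Suppose that $K(n)\le c\,n^{-3/2}(\log n)^{-\eta}$ for $n\ge2$, with $c>0$ and $\eta>1/2$. There is $C<\infty$ such that for all $\beta>0$
\begin{equation}\label{eq:th3}
\shift\ge\exp\big(-C\bar\beta^{-1/(\eta-1/2)}\big).
\end{equation}
In particular, for each $\varepsilon\in(0,\eta-1/2)$ there is $a(\varepsilon)>0$ such that the shift is at least $a(\varepsilon)\exp(-\beta^{-1/(\eta-1/2-\varepsilon)})$ for all $\beta>0$.
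\end{theorem}

The value $\alpha=1$ in Theorem~\ref{th:2} and the absence of $\varepsilon$ in \eqref{eq:th3} go slightly beyond \cite{DGLT}. We do not recover the sharper asymptotics of \cite{AZ,CTT,BL}. The method does give the qualitative theorem of Berger and Lacoin \cite{BL}, which includes the wetting model of \cite{DHV,GLT10}.

\begin{theorem}\label{th:4}
If $\alpha=1/2$ and $\sum_n1/(nL(n)^2)=\infty$, then $h_c(\beta)>h_c^{ann}(\beta)$ for all $\beta>0$.
\end{theorem}

This last result is a complement. It is proved in Section~\ref{sec:marg}, which is not needed for the other three theorems.

\subsection{A criterion for delocalization}

For $s>0$ define $\Delta_s>0$ and a weight $g_s(\cdot)$ on $\N$ by
\begin{equation}\label{eq:g}
e^{-\Delta_s}:=\sum_{n\ge1}e^{-sn}K(n),\qquad
g_s(j):=e^{\Delta_s}\sum_{i\ge0}e^{-si}K(j+i).
\end{equation}
Directly from these definitions,
\begin{equation}\label{eq:grec}
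g_s(1)=e^s,\qquad g_s(j+1)=e^s\big(g_s(j)-e^{\Delta_s}K(j)\big).
\end{equation}
Set $\xi_n:=e^{\beta\omega_n}/M(\beta)$, so that $\bbE[\xi_n]=1$. For $\gamma\in(0,1)$ let
\begin{equation}\label{eq:G}
G=G(s,\gamma):=\sum_{j\ge1}g_s(j)^\gamma,\qquad
\kappa=\kappa(\beta,\gamma):=\frac{\gamma(1-\gamma)}2\,\bbE\big[(1-\xi_1)_+^2\big].
\end{equation}

\begin{proposition}\label{th:crit}
Let $\beta>0$, $s>0$ and $\gamma\in(0,1)$ satisfy
\begin{equation}\label{eq:crit}
s\,(2G)^{2/\gamma}<\kappa .
\end{equation}
Then $\sum_n\bbE[Z_n^\gamma]<\infty$ at $h=h_c^{ann}(\beta)+\Delta_s$, and consequently
\[
\shift\ge\Delta_s.
\]
\end{proposition}

\begin{proof}
For $n\ge1$ put
\[
X_n:=\sum_{m=0}^{n-1}Z_m\,g_s(n-m),\qquad
Y_n:=e^{\Delta_s}\sum_{m=0}^{n-1}Z_mK(n-m),\qquad
p_n:=\frac{Y_n}{X_n}\in(0,1].
\]
These variables depend only on $\xi_1,\ldots,\xi_{n-1}$. By \eqref{eq:Z} we have $Z_n=\xi_nY_n$, and \eqref{eq:grec} gives $X_{n+1}=e^sZ_n+e^s(X_n-Y_n)$. That is,
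\begin{equation}\label{eq:step}
X_1=e^s,\qquad X_{n+1}=e^sX_n\big(1+p_n(\xi_n-1)\big).
\end{equation}
We shall compare, in both directions, the finite sums
\[
S_N:=\sum_{n=1}^NA_n\quad\text{and}\quad B_N:=\sum_{n=1}^N\bbE[X_n^\gamma p_n^2],
\qquad\text{where }A_n:=\bbE[X_n^\gamma].
\]

{\sl Step 1: concavity.} By Taylor's formula, for $x>-1$,
\[
(1+x)^\gamma\le1+\gamma x-\tfrac12\gamma(1-\gamma)\,x^2\,\ind_{\{x<0\}}.
\]
Apply this with $x=p_n(\xi_n-1)$ in \eqref{eq:step}, and average first over $\xi_n$. The linear term vanishes, and since $e^{-s}\le e^{-\gamma s}$ we get
\begin{equation}\label{eq:one}
e^{-s}A_{n+1}\le A_n-\kappa\,\bbE[X_n^\gamma p_n^2].
\end{equation}
Summing over $n\le N$, and using $1-e^{-s}\le s$ and $e^{-s}A_1\le1$,
\begin{equation}\label{eq:I}
\kappa B_N+e^{-s}A_{N+1}\le1+sS_N .
\end{equation}

{\sl Step 2: subadditivity.} The definition of $X_n$ and the inequality $(\sum x_i)^\gamma\le\sum x_i^\gamma$ give $A_n\le\sum_{m<n}\bbE[Z_m^\gamma]\,g_s(n-m)^\gamma$. For $m\ge1$, Jensen's inequality in $\xi_m$ gives $\bbE[Z_m^\gamma]\le\bbE[Y_m^\gamma]=\bbE[X_m^\gamma p_m^\gamma]$. Hence
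\begin{equation}\label{eq:sub}
S_N\le G+G\sum_{n=1}^N\bbE[X_n^\gamma p_n^\gamma].
\end{equation}
The inequality $x\le1+x^{2/\gamma}$, at $x=2Gp_n^\gamma$, reads $2Gp_n^\gamma\le1+(2G)^{2/\gamma}p_n^2$. Therefore $2S_N\le2G+S_N+(2G)^{2/\gamma}B_N$, that is,
\begin{equation}\label{eq:II}
S_N\le2G+(2G)^{2/\gamma}B_N .
\end{equation}

Together, \eqref{eq:I} and \eqref{eq:II} yield
\[
S_N\le2G+\kappa^{-1}(2G)^{2/\gamma}(1+sS_N).
\]
By \eqref{eq:crit} the coefficient of $S_N$ on the right is less than one, so $\sup_NS_N<\infty$. Since $\bbE[Z_n^\gamma]\le A_n$, the series $\sum_n\bbE[Z_n^\gamma]$ converges. Thus $Z_n\to0$ almost surely, and $\tf(\beta,h)=0$.
\end{proof}

\subsection{Disorder relevance: the meaning of the criterion}

The following remarks are not used in the proofs. At $h=h_c^{ann}(\beta)+\Delta_s$ the annealed free energy is $s$, and the weight $g_s$ is chosen to make $e^{-sn}X_n$ a martingale. The ratio $p_n$ plays the role of the probability of a contact at $n$, given the earlier disorder. At each step $X_n^\gamma$ gains a fraction of order $s$ from the annealed growth, and loses a fraction $\kappa p_n^2$ to the fluctuation of $\xi_n$. Step~2 says that if $S_N$ diverges, then $p_n^2$ is on average at least of order $G^{-2/\gamma}$, because all the mass in $X_n$ comes from earlier contacts. Under \eqref{eq:crit} the loss would then exceed the gain.

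Note that $\sum_jg_s(j)=(e^{\Delta_s}-1)/(1-e^{-s})\approx\Delta_s/s$, while $\kappa$ is of order $\beta^2$ for small $\beta$. If one ignores the difference between $\gamma$ and $1$, condition \eqref{eq:crit} becomes $\Delta_s\ll\beta\sqrt s$. This is Harris's comparison: the distance to the critical point is smaller than the fluctuation of the mean disorder over one correlation length $1/s$.

\section{The case $\alpha>1$}

From here on, $c,C,C_1,C_2$ are positive constants. They do not depend on $s$ or, except in Section~\ref{sec:marg}, on $\beta$. The values of $c$ and $C$ may change from line to line. The elementary bounds \eqref{eq:kappa}--\eqref{eq:tails} are proved in Appendix~\ref{sec:app}.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Fix $\gamma\in(1/\alpha,1)$. For $s\le1$ we have $g_s(j)\le C\,\bP(\tau_1\ge j)$ by \eqref{eq:Delta}. Since $\alpha\gamma>1$, \eqref{eq:tails} shows that $G(s,\gamma)\le C$ for all $s\le1$. As $\kappa\ge c\bar\beta^2$ by \eqref{eq:kappa}, condition \eqref{eq:crit} holds for $s=a\bar\beta^2$ if $a$ is a small enough constant. The shift is therefore at least $\Delta_s\ge s=a\bar\beta^2$.
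\end{proof}

\section{The case $1/2<\alpha\le1$}

Now $G$ may diverge as $s\to0$. One estimate covers all the remaining cases.

\begin{lemma}\label{th:G}
Suppose that $K(j)\le j^{-1-\theta}\ell(j)$ for all $j\in\N$, where $\theta\in[1/2,1)$ and $\ell(\cdot)$ is positive and slowly varying. There is $C$ such that, for all $k\in\N$ and all $\gamma\in[3/4,1)$,
\[
\big(2G(1/k,\gamma)\big)^{1/\gamma}\le C\,k^{1/\gamma-\theta}\ell(k).
\]
\end{lemma}

\begin{proof}
Fix $0<\delta<\min(1/10,1-\theta)$. By Potter's bound \eqref{eq:potter},
\begin{equation}\label{eq:Kpot}
K(i)\le C\,m^{-1-\theta}\ell(m)\,(i/m)^{-1-\theta+\delta}\qquad\text{for }i\ge m\ge1.
\end{equation}
Recall from \eqref{eq:Delta} that $e^{\Delta_{1/k}}\le C$. For $j\le k$, drop the factors $e^{-i/k}$ in \eqref{eq:g} and use \eqref{eq:Kpot} with $m=j$, then \eqref{eq:potter}:
\[
g_{1/k}(j)\le Cj^{-\theta}\ell(j)\le Ck^{-\theta}\ell(k)\,(j/k)^{-\theta-\delta}.
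\]
For $j>k$, use \eqref{eq:Kpot} with $m=k$, together with $\sum_{i\ge0}e^{-i/k}\le2k$:
\[
g_{1/k}(j)\le Ck^{-\theta}\ell(k)\,(j/k)^{-1-\theta+\delta}.
\]
Comparing sums with integrals, and using $3/4\le\gamma<1$, we obtain
\[
G(1/k,\gamma)\le\big(Ck^{-\theta}\ell(k)\big)^\gamma\,k
\left(\int_0^1x^{-\theta-\delta}\,dx+\int_1^\infty x^{-\frac34(1+\theta-\delta)}\,dx\right).
\]
Both integrals are finite by the choice of $\delta$, and neither depends on $\gamma$.
\end{proof}

Combine the lemma with Proposition~\ref{th:crit} and \eqref{eq:kappa}. Under the hypothesis of the lemma there is $C_1$ such that, for all $\beta>0$, $k\in\N$ and $\gamma\in[3/4,1)$,
\begin{equation}\label{eq:use}
C_1k^{2/\gamma-1-2\theta}\ell(k)^2\le(1-\gamma)\bar\beta^2
\quad\Longrightarrow\quad\shift\ge\Delta_{1/k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:2}]
For small $\delta>0$ take $\theta=\alpha-\delta$ and $\gamma=1-\delta$. By \eqref{eq:tails} we may take $\ell(\cdot)$ constant. The exponent $\rho:=1+2\theta-2/\gamma$ tends to $2\alpha-1>0$ as $\delta\to0$. The condition in \eqref{eq:use} thus holds for $k=\lceil C_2\bar\beta^{-2/\rho}\rceil$, with $C_2=C_2(\delta)$ large. By \eqref{eq:Delta} and \eqref{eq:tails},
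\[
\shift\ge\tfrac12\bP(\tau_1\ge k)\ge c\,k^{-\alpha-\delta}\ge c\,\bar\beta^{2(\alpha+\delta)/\rho}.
\]
It remains to choose $\delta$ so small that $2(\alpha+\delta)/\rho\le2\alpha/(2\alpha-1)+\varepsilon$.
\end{proof}

\section{The case $\alpha=1/2$}

\begin{proof}[Proof of Theorem~\ref{th:3}]
We apply \eqref{eq:use} with $\theta=1/2$ and $\ell(x)=C(\log(1+x))^{-\eta}$. For $k\ge e^4$ take $\gamma=1-1/\log k\in[3/4,1)$. Then $k^{2/\gamma-2}=e^{2/\gamma}\le e^3$, so the condition in \eqref{eq:use} holds as soon as
\[
C(\log k)^{1-2\eta}\le\bar\beta^2 .
\]
This is true for $k=\lceil\exp(C_2\bar\beta^{-1/(\eta-1/2)})\rceil$ with $C_2$ large. Since $\Delta_{1/k}\ge1/k$, we obtain \eqref{eq:th3}. The last assertion follows because $C\bar\beta^{-1/(\eta-1/2)}-\beta^{-1/(\eta-1/2-\varepsilon)}$ is bounded above on $(0,\infty)$.
\end{proof}

This completes the proof of the results of \cite{DGLT}.

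\section{A complement: the whole marginally relevant regime}\label{sec:marg}

For $\alpha=1/2$ the criterion \eqref{eq:crit} fails only narrowly, and it is enough to replace $p_n^2$ in Step~1 by $p_n^q$ for some $q<2$. We do this by showing that a small value of $p_n$ tends to grow, in $q$-th mean, until it becomes of order one. Related amplification arguments for directed polymers appear in \cite{CH06,Y10,JL}.

\begin{proof}[Proof of Theorem~\ref{th:4}]
Fix $\beta>0$, and keep the notation of the proof of Proposition~\ref{th:crit}. For $r\in\N$ let
\[
T_n:=\sum_{j=1}^r\ \sum_{n=i_0<\cdots<i_j=n+r}\ \prod_{l=0}^{j-1}\xi_{i_l}K(i_{l+1}-i_l).
\]
This is a function of $\xi_n,\ldots,\xi_{n+r-1}$, and it has the law of $Z_r$ at $h=h_c^{ann}(\beta)$. Keeping only the trajectories that visit $n$, and using $\Delta_s>0$, we see that $Y_{n+r}\ge Y_nT_n$.

Let $\sigma$ be the intersection of two independent copies of $\tau$. Doney's theorem \cite[Th.~B]{Doney} gives $\bP(n\in\tau)\sim1/(2\pi\sqrt n\,L(n))$. By our assumption $\sum_n\bP(n\in\tau)^2=\infty$, so the renewal $\sigma$ is recurrent. With $\mu:=\bbE[\xi_1^2]>1$ we have $\bbE[T_1^2]=\bE^{\otimes2}[\mu^{|\sigma\cap[1,r]|}\ind_{\{r\in\sigma\}}]$. Hence, for $t>0$ small enough,
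\[
\sum_{r\ge1}e^{-tr}\,\bE^{\otimes2}\big[\mu^{|\sigma\cap[1,r]|}\ind_{\{r\in\sigma\}}\big]
=\sum_{j\ge1}\big(\mu\,\bE^{\otimes2}[e^{-t\sigma_1}]\big)^j=\infty .
\]
We can therefore fix $r$ such that $\bbE[T_1^2]>3$. By monotone and then dominated convergence, we can fix $R\ge1$ and $q\in(1,2)$ such that
\begin{equation}\label{eq:T}
\bbE[T_n^q\ind_{E_n}]\ge3,\qquad E_n:=\{1/R\le\xi_{n+i}\le R\text{ for }0\le i<r\}.
\end{equation}
Finally, fix $\gamma\in[3/4,1)$ with $q(1/\gamma-1/2)<1$, and $\delta\in(0,1)$ with $(e^\delta(1+\delta R))^r\le\sqrt2$.

We claim that for $s\le\delta$, on the event $E_n$,
\begin{equation}\label{eq:amp}
X_n^\gamma p_n^q\,T_n^q\le2X_{n+r}^\gamma p_{n+r}^q+R^{3r}\delta^{-2}\sum_{i=0}^{r-1}X_{n+i}^\gamma p_{n+i}^2 .
\end{equation}
Suppose first that $p_{n+i}\le\delta$ for all $0\le i<r$. Then $X_{n+r}\le\sqrt2X_n$ by \eqref{eq:step}. Since $0<q-\gamma<2$,
\[
X_n^\gamma p_n^qT_n^q=X_n^{\gamma-q}(Y_nT_n)^q\le2X_{n+r}^{\gamma-q}Y_{n+r}^q=2X_{n+r}^\gamma p_{n+r}^q .
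\]
If instead $p_{n+i}>\delta$ for some $0\le i<r$, then the $i$-th term of the sum already gives \eqref{eq:amp}. Indeed, on $E_n$ we have $T_n\le R^r$ and, by \eqref{eq:step}, $X_n\le R^rX_{n+i}$.

Put $D_n:=\bbE[X_n^\gamma p_n^q]\le A_n$. The pair $(X_n,p_n)$ is independent of $(T_n,\ind_{E_n})$, so \eqref{eq:T} and \eqref{eq:amp} give
\[
3D_n\le2D_{n+r}+C\sum_{i=0}^{r-1}\bbE[X_{n+i}^\gamma p_{n+i}^2].
\]
Sum over $n\le N$. Each expectation with index in $(N,N+r]$ is at most $e^rA_{N+1}$, by \eqref{eq:one}. Using \eqref{eq:I}, we get
\[
\sum_{n=1}^ND_n\le C(B_N+A_{N+1})\le C(1+sS_N).
\]
Inserting $2Gp_n^\gamma\le1+(2G)^{q/\gamma}p_n^q$ in \eqref{eq:sub} now yields
\[
S_N\le2G+C(2G)^{q/\gamma}(1+sS_N),
\]
with $C$ independent of $s$ and $N$. For $s=1/k$, Lemma~\ref{th:G} gives
\[
s(2G)^{q/\gamma}\le Ck^{q(1/\gamma-1/2)-1}L(k)^q\longrightarrow0\qquad\text{as }k\to\infty.
\]
So $\sup_NS_N<\infty$ when $k$ is large, and as before $\shift\ge\Delta_{1/k}>0$.
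\end{proof}

\appendix
\section{Elementary bounds}\label{sec:app}

\subsection{The constant $\kappa$}
Choose $t>0$ with $\bbP(\omega_1\le-t)>0$. Since $M(\beta)\ge1$, on this event we have $1-\xi_1\ge1-e^{-\beta t}\ge(1-e^{-t})\bar\beta$. Hence, with $c$ depending only on $\bbP$,
\begin{equation}\label{eq:kappa}
\kappa(\beta,\gamma)\ge c\,\gamma(1-\gamma)\bar\beta^2 .
\end{equation}

\subsection{The function $\Delta_s$}
We have $K(1)e^{-s}\le e^{-\Delta_s}\le e^{-s}$, and also $\Delta_s\ge1-e^{-\Delta_s}=\bE[1-e^{-s\tau_1}]$. Therefore, for $0<s\le1$,
\begin{equation}\label{eq:Delta}
e^{\Delta_s}\le\frac e{K(1)},\qquad\Delta_s\ge s,\qquad\Delta_s\ge\tfrac12\bP(\tau_1\ge1/s).
\end{equation}

\subsection{Slowly varying functions}
Let $\ell(\cdot)$ be positive and slowly varying, and let $\delta>0$. Potter's bound \cite[Th.~1.5.6]{BGT} states that for some $C$
\begin{equation}\label{eq:potter}
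\frac{\ell(j)}{\ell(m)}\le C\max\big\{(j/m)^\delta,(m/j)^\delta\big\}
\end{equation}
whenever $j$ and $m$ are large. After increasing $C$, it holds for all $j,m\in\N$. Applying it to $L(\cdot)$ with one argument equal to $1$, we get for $0<\delta<\alpha$ and all $n\in\N$
\begin{equation}\label{eq:tails}
K(n)\le Cn^{-1-\alpha+\delta},\qquad c\,n^{-\alpha-\delta}\le\bP(\tau_1\ge n)\le Cn^{-\alpha+\delta}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{A} K. S. Alexander, \emph{The effect of disorder on polymer depinning transitions}, Commun. Math. Phys. {\bf 279} (2008), 117--146.

\bibitem{AZ} K. S. Alexander and N. Zygouras, \emph{Quenched and annealed critical points in polymer pinning models}, Commun. Math. Phys. {\bf 291} (2009), 659--689.

\bibitem{BL} Q. Berger and H. Lacoin, \emph{Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift}, J. Inst. Math. Jussieu {\bf 17} (2018), 305--346.

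\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CTT} F. Caravenna, F. L. Toninelli and N. Torri, \emph{Universality for the pinning model in the weak coupling regime}, Ann. Probab. {\bf 45} (2017), 2154--2209.

\bibitem{CH02} P. Carmona and Y. Hu, \emph{On the partition function of a directed polymer in a Gaussian random environment}, Probab. Theory Relat. Fields {\bf 124} (2002), 431--457.

\bibitem{CH06} P. Carmona and Y. Hu, \emph{Strong disorder implies strong localization for directed polymers in a random environment}, ALEA {\bf 2} (2006), 217--229.

\bibitem{CSY} F. Comets, T. Shiga and N. Yoshida, \emph{Directed polymers in a random environment: path localization and strong disorder}, Bernoulli {\bf 9} (2003), 705--723.

\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Commun. Math. Phys. {\bf 287} (2009), 867--887; arXiv:0712.2515.

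\bibitem{DHV} B. Derrida, V. Hakim and J. Vannimenus, \emph{Effect of disorder on two-dimensional wetting}, J. Statist. Phys. {\bf 66} (1992), 1189--1213.

\bibitem{Doney} R. A. Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Relat. Fields {\bf 107} (1997), 451--465.

\bibitem{GB} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GSF} G. Giacomin, \emph{Disorder and Critical Phenomena Through Basic Probability Models}, Lecture Notes in Math. {\bf 2025}, Springer, 2011.

\bibitem{GLT10} G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Marginal relevance of disorder for pinning models}, Comm. Pure Appl. Math. {\bf 63} (2010), 233--265.

\bibitem{GLT11} G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Disorder relevance at marginality and critical point shift}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 47} (2011), 148--175.

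\bibitem{Harris} A. B. Harris, \emph{Effect of random defects on the critical behaviour of Ising models}, J. Phys. C {\bf 7} (1974), 1671--1692.

\bibitem{JL} S. Junk and H. Lacoin, \emph{Strong disorder and very strong disorder are equivalent for directed polymers}, arXiv:2402.02562.

\bibitem{Lmart} H. Lacoin, \emph{The martingale approach to disorder irrelevance for pinning models}, Electron. Commun. Probab. {\bf 15} (2010), 418--427.

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Tcmp} F. L. Toninelli, \emph{A replica-coupling approach to disordered pinning models}, Commun. Math. Phys. {\bf 280} (2008), 389--401.

\bibitem{Taap} F. L. Toninelli, \emph{Disordered pinning models and copolymers: beyond annealed bounds}, Ann. Appl. Probab. {\bf 18} (2008), 1569--1587.

\bibitem{Y08} N. Yoshida, \emph{Phase transitions for the growth rate of linear stochastic evolutions}, J. Stat. Phys. {\bf 133} (2008), 1033--1058.

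\bibitem{Y10} N. Yoshida, \emph{Localization for linear stochastic evolutions}, J. Stat. Phys. {\bf 138} (2010), 598--618.

\end{thebibliography}
\end{document}
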